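\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\Sph{{\mathbb S}}
\def\bd{{\partial}}

\begin{document}

\title[Convex projective 4-manifolds]{Euler Characteristics and Betti Numbers of Convex Projective 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riolo, Seppi and Slavich realized every positive even integer as the Euler characteristic of a closed convex projective 4-manifold, and asked whether the same can be done for the odd integers. We show that it can. Together with an inequality of Tamburelli, this determines all the Euler characteristics of closed convex projective 4-manifolds. We also construct a convex projective rational homology 4-sphere and, more generally, orientable examples with prescribed Betti numbers. All of the manifolds cover one projective Coxeter prism, and the constructions can be checked by hand.
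\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An open subset $\Omega$ of $\R P^n$ is \emph{properly convex} if it is bounded and convex in some affine chart. A \emph{convex projective manifold} is a quotient $\Omega/\Gamma$, where $\Gamma$ is a discrete group of projective transformations acting freely on such a set $\Omega$. Complete hyperbolic manifolds are the examples in which $\Omega$ is an ellipsoid, and tori arise when $\Omega$ is a simplex. Every convex projective manifold is aspherical.

In this paper we study the simplest invariants of closed convex projective $4$-manifolds: the Euler characteristic $\chi$ and the Betti numbers $b_i$. Two general restrictions are known. First, the rational Pontryagin classes of a projective manifold vanish, by work of Avez and Kobayashi. Hence an orientable example has signature zero and even Euler characteristic (see \cite[\S 2]{RSS}). Second, Tamburelli \cite{Tamburelli} has recently proved that $\chi\geq 0$.

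Examples with small positive Euler characteristic have been hard to find. Ratcliffe and Tschantz \cite{RT2000} showed that every positive integer is the Euler characteristic of a \emph{cusped} hyperbolic $4$-manifold. In the closed case, Conder and Maclachlan \cite{CM} found a non-orientable hyperbolic manifold with $\chi=8$, and Lee, Marquis and Riolo \cite{LMR} used Dehn filling to find a convex projective manifold with $\chi=12$, which double covers one with $\chi=6$. Riolo, Seppi and Slavich \cite[Theorem 1.3]{RSS} then constructed orientable examples with every positive even Euler characteristic. They asked whether every odd natural number is attained by a non-orientable example \cite[\S 1, Question (3)]{RSS}. Our first result answers this question.

\begin{theorem}\label{thm:euler}
For every integer $n\geq 1$ there is a closed convex projective $4$-manifold with Euler characteristic $n$.
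\end{theorem}

Since the $4$-torus has $\chi=0$, Tamburelli's inequality gives the following.

\begin{corollary}\label{cor:spectrum}
The Euler characteristics of closed convex projective $4$-manifolds are exactly the non-negative integers.
\end{corollary}

Next we consider Betti numbers. Aspherical rational homology $4$-spheres were constructed by Luo \cite{Luo}, and aspherical integral homology $4$-spheres by Ratcliffe and Tschantz \cite{RT2005}. It is a well-known problem whether a rational homology $4$-sphere can be hyperbolic (see the survey \cite{Martelli}). We show that it can be convex projective. Note that the examples of \cite{RSS} have $b_1>0$.

\begin{theorem}\label{thm:betti}
Let $k\geq 1$ and $0\leq g\leq 4k+1$ be integers. Then there is a closed orientable convex projective $4$-manifold with $\chi=2k$ and $b_1=g$. In particular, there is a convex projective rational homology $4$-sphere.
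\end{theorem}

\begin{corollary}\label{cor:ring}
A closed simply connected $4$-manifold has the rational cohomology ring of a closed convex projective $4$-manifold if and only if its signature is zero.
\end{corollary}

The fundamental groups of our manifolds contain $\Z^3$. So the manifolds are not hyperbolic, and we do not settle the corresponding questions in hyperbolic geometry.

Our general strategy is that of \cite{RSS}. There is a hyperbolic Coxeter $4$-simplex $\Delta$ whose ideal vertex can be truncated, after a projective deformation, to give a compact projective Coxeter prism. This prism comes from the work of Choi, Lee and Marquis \cite{CLM}, and prisms of this kind were first used by Benoist \cite{Benoist}. A cusped manifold covering $\Delta$ gives a closed convex projective manifold, provided that its cusp sections can be glued up compatibly with the covering.

In \cite{RSS} the cusp sections of a regular cover with $\chi=2$ are glued in pairs. Here we also glue cusp sections to themselves by free involutions, and we allow irregular covers, which we build from a right-angled polytope $P$. For Theorem \ref{thm:euler} we assemble $16$ copies of $P$ into a manifold with two totally geodesic boundary components, and identify these using a symmetry of $P$ of order four. For Theorem \ref{thm:betti} each cusp section imposes a linear equation on first cohomology, and each equation involves a sign that we are free to choose. Averaging the determinant over all the signs shows that some choice leaves no non-zero solution.

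Section \ref{prelim} collects the background. In \S \ref{subsec:vinberg} we state Vinberg's theorem, in \S \ref{subsec:polytope} we describe $P$ and $\Delta$, and in \S \ref{subsec:colour} we discuss colourings of $P$.

Section \ref{sec:closing} reduces both theorems to combinatorial problems. We write down the prism in \S \ref{subsec:prism}, describe the manifolds covering $\Delta$ in \S \ref{subsec:even}, and close them up in \S \ref{subsec:closing}.

Section \ref{sec:one} constructs a manifold with $\chi=1$ and proves Theorem \ref{thm:euler}. Section \ref{sec:betti} proves Theorem \ref{thm:betti} and Corollary \ref{cor:ring}.

\section{Preliminaries}\label{prelim}

This section recalls known facts about reflection groups and fixes our notation. Cohomology has real coefficients unless we say otherwise.

\subsection{Vinberg's theorem}\label{subsec:vinberg}

Let $\Sph^n$ be the sphere of rays in $\R^{n+1}$. An open subset of $\Sph^n$ is called properly convex if it is convex and its closure lies in an open hemisphere; it then projects homeomorphically to a properly convex subset of $\R P^n$.

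Consider an $n$-dimensional convex polytope $Q=\{\alpha_i\leq 0\}$ in $\Sph^n$, with one linear functional $\alpha_i$ for each facet. Choose vectors $\beta_i$ with $\alpha_i(\beta_i)=2$. These define reflections $R_i(x)=x-\alpha_i(x)\beta_i$ and a \emph{Cartan matrix} $a_{ij}=\alpha_i(\beta_j)$.

\begin{theorem}[Vinberg {\cite[Theorems 1 and 2]{Vinberg}}]\label{thm:vinberg}
Suppose that for all $i\neq j$:
\begin{itemize}
\item $a_{ij}\leq 0$, and $a_{ij}=0$ if and only if $a_{ji}=0$;
\item either $a_{ij}a_{ji}\geq 4$, or $a_{ij}a_{ji}=4\cos^2(\pi/m_{ij})$ for an integer $m_{ij}\geq 2$.
\end{itemize}
Then the $R_i$ generate a discrete group $\widehat W$ with defining relations $R_i^2=1$ and $(R_iR_j)^{m_{ij}}=1$. Suppose also that the reflections in the facets through each vertex of $Q$ generate a finite group. Then $\Omega=\widehat W\cdot Q$ is open and convex, $\widehat W$ acts properly on $\Omega$, and $Q$ meets each orbit exactly once. The stabilizer of $x\in Q$ is generated by the reflections in the facets through $x$.
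\end{theorem}

\subsection{A right-angled polytope and two simplices}\label{subsec:polytope}

Let $W'$ be the Coxeter group on generators $r,s_1,s_2,s_3,s_4$ in which $s_1s_2$, $s_2s_3$ and $s_3s_4$ have order $3$, the product $rs_2$ has order $4$, and all other pairs of generators commute. It is the reflection group of a simplex $\Delta'\subset\HH^4$ of finite volume. This simplex has one ideal vertex $p_0$, with stabilizer $\langle r,s_1,s_2,s_3\rangle$.

We identify $\langle s_1,\ldots,s_4\rangle$ with the group $S_5$ of permutations of $\Z/5$, by taking $s_i$ to be the transposition of $i$ and $i+1$. The union $P=S_5\cdot\Delta'$ is a well-known right-angled polytope (see \cite{PV,IMM}). It has the following combinatorial structure, on which $S_5$ acts by permuting the indices.
\begin{itemize}
\item There are ten facets $F_{ij}$, indexed by the two-element subsets of $\Z/5$, and $r$ is the reflection in $F_{12}$.
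\item Two facets meet in $\HH^4$ if and only if they share an index. Facets that meet pairwise have a common point. So $P$ has $10$, $30$, $30$ and $5$ faces of codimension $1$, $2$, $3$ and $4$ in $\HH^4$.
\item There are five ideal vertices $p_k$. The link of $p_k$ is a Euclidean cube, bounded by the six facets $F_{ij}$ with $k\notin\{i,j\}$. Opposite faces of this cube correspond to disjoint pairs of indices.
\end{itemize}

Define $\varepsilon:W'\to\Z/2$ by $\varepsilon(r)=1$ and $\varepsilon(s_i)=0$, and let $W=\ker\varepsilon$. This is the reflection group of the doubled simplex $\Delta=\Delta'\cup r\Delta'$. Its Coxeter generators are $s_0=rs_2r$ and $s_1,\ldots,s_4$. The product $s_is_j$ has order $3$ for
\begin{equation}\label{eqn:diagram}
\{i,j\}=\{0,1\},\ \{1,2\},\ \{2,3\},\ \{3,0\},\ \{3,4\},
\end{equation}
and order $2$ for the other pairs.

Remove from $\HH^4$ the $W'$-orbit of a small open horoball centred at $p_0$, and call the result $H$. Put $\bar P=P\cap H$ and $\bar\Delta=\Delta\cap H$. Then $\bar P$ has a horospherical cube $C_k$ in place of each $p_k$, and $\bar\Delta$ is combinatorially the product of a tetrahedron and an interval. By the \emph{facets} of $\bar P$ we mean only the ten truncated facets $F_{ij}$.

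\subsection{Colourings}\label{subsec:colour}

Let $V$ be a finite dimensional vector space over $\F_2$. A \emph{colouring} assigns a vector $\lambda(F)\in V$ to some or all of the facets of $\bar P$, so that these vectors span $V$ and the vectors of the coloured facets through any point are linearly independent. As in \cite{DJ}, we form the space
$$X(\lambda)=(\bar P\times V)/\sim,\qquad (x,v)\sim(x,v+\lambda(F))\ \text{ for } x\in F.$$
Since $P$ is right-angled, this is a connected hyperbolic manifold with truncated cusps. The uncoloured facets, if they are disjoint, give totally geodesic boundary.

The group $V$ acts on $X(\lambda)$, so the cohomology splits into eigenspaces for the characters $(-1)^\omega$, where $\omega\in V^*$. Let $F_\omega$ be the union of the coloured facets $F$ with $\omega(\lambda(F))=1$. The next lemma is standard (compare \cite{ChoiPark}). We include the proof because we need its naturality.

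\begin{lemma}\label{lem:characters}
Let $K$ be a subpolyhedron of $\bar P$, with preimage $\tilde K$ in $X(\lambda)$. Then the $\omega$-eigenspace of $H^*(\tilde K)$ is isomorphic to $H^*(K,K\cap F_\omega)$, compatibly with inclusions of subpolyhedra.
\end{lemma}

\begin{proof}
Triangulate $\bar P$ so that $K$ and the facets are subcomplexes, and lift the triangulation. A cochain on $\tilde K$ in the $\omega$-eigenspace is determined by its values on $K\times\{0\}$. The stabilizer of a simplex is spanned by the colours of the facets containing it, and fixes it pointwise. So the only condition on these values is that they vanish on the simplices of $F_\omega$.
\end{proof}

\section{Closed manifolds covering a projective Coxeter prism}\label{sec:closing}

In this section we give a criterion for obtaining a closed convex projective manifold from copies of $\bar P$. The prism of \S \ref{subsec:prism} is taken from \cite{CLM,RSS}; we give coordinates for it so that its properties can be verified directly.

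\subsection{The prism}\label{subsec:prism}

On $\R^5$, with coordinates $x_0,\ldots,x_4$, let $\alpha_i=x_i$ for $0\leq i\leq 4$ and let
$$\alpha_5=7x_0+12x_1+10x_2+8x_3-x_4.$$
The inequalities $\alpha_0,\ldots,\alpha_4\leq 0$ define a simplex in $\Sph^4$. The functional $\alpha_5$ is positive at the vertex opposite to $\{\alpha_4=0\}$ and negative at the other four. So $Q=\{\alpha_0,\ldots,\alpha_5\leq 0\}$ is a simplex with one vertex cut off.

Let $\beta_0,\ldots,\beta_5\in\R^5$ be the columns of the following matrix, with the last row deleted:
$$
\left(\begin{array}{cccccc}
2&-2&0&-1&0&0\\
-\frac12&2&-1&0&0&0\\
0&-1&2&-1&0&0\\
-1&0&-1&2&-1&0\\
0&0&0&-1&2&-2\\
0&0&0&0&-10&2
\end{array}\right).
$$
The last row lists the values $\alpha_5(\beta_j)$, so this is the Cartan matrix.

\begin{lemma}\label{lem:prism}
The group $\widehat W$ generated by the six reflections is obtained from $W$ by adding a generator $s_5$, with the relations $s_5^2=1$ and $(s_is_5)^2=1$ for $0\leq i\leq 3$. All the conclusions of Theorem \ref{thm:vinberg} hold, and $\Omega$ is properly convex.
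\end{lemma}

\begin{proof}
The product $a_{ij}a_{ji}$ is $1$ for the pairs in (\ref{eqn:diagram}), is $20$ for $\{4,5\}$, and is $0$ for the other pairs. This gives the presentation. The four uncut vertices of $Q$ have groups of types $A_4$, $D_4$, $A_4$ and $A_3\times A_1$, and the four new vertices have groups of type $A_3\times A_1$. These are finite, so Theorem \ref{thm:vinberg} applies.

A non-zero invariant subspace of $\R^5$ contains a vector on which some $\alpha_i$ is non-zero, and hence contains $\beta_i$. Since the Cartan matrix is indecomposable, it contains every $\beta_j$. These vectors span $\R^5$, so $\widehat W$ acts irreducibly. Therefore the largest linear subspace in the closed convex cone over $\Omega$ is $0$ or $\R^5$. In the second case $\Omega=\Sph^4$, on which the infinite group $\widehat W$ cannot act properly. So $\Omega$ is properly convex.
\end{proof}

\subsection{Even manifolds and their boundaries}\label{subsec:even}

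\begin{definition}\label{def:even}
An \emph{even manifold} is a hyperbolic manifold $X$ with truncated cusps, possibly disconnected, that is obtained from finitely many copies of $\bar P$ as follows. Each copy is black or white, and every facet of every copy is glued, by an element of $S_5$, to a facet of a copy of the other kind.
\end{definition}

\begin{lemma}\label{lem:even}
Let $X$ be an even manifold made from $N$ copies of $\bar P$. Then $\chi(X)=N/16$, and each component of $X$ is the quotient of $H$ by a torsion-free subgroup of finite index in $W$.
\end{lemma}

\begin{proof}
The horospherical cubes match up, so the hyperbolic structure is complete when the cusps are restored. Develop a component of $X$ into $H$. If one copy is placed by $w\in W'$, then an adjacent copy is placed by $w\rho\sigma$, where $\rho$ is the reflection in a facet of $P$ and $\sigma\in S_5$. Here $\varepsilon(\rho\sigma)=1$. A closed path crosses an even number of facets, so its holonomy lies in $W$.

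A face of codimension $j$ lies in $2^j$ copies of $\bar P$, counted with multiplicity. Since $\chi(\bd X)=0$, we obtain
$$\chi(X)=\chi(X,\bd X)=N\Big(1-\frac{10}{2}+\frac{30}{4}-\frac{30}{8}+\frac{5}{16}\Big)=\frac{N}{16}.\qedhere$$
\end{proof}

Identify the horosphere in $\bd H$ centred at $p_0$ with $\R^3$, so that $C_0=[-\frac12,\frac12]^3$. Let $A=\langle s_0,s_1,s_2,s_3\rangle$ be the stabilizer of $p_0$ in $W$.

\begin{lemma}\label{lem:A}
The group $A$ consists of the maps $x\mapsto Lx+c$, where $L$ is a signed permutation matrix with an even number of minus signs and $c\in\Z^3$ has even coordinate sum.
\end{lemma}

\begin{proof}
The group $\langle s_1,s_2,s_3\rangle$ is a reflection group of type $A_3$ preserving the cube $C_0$. So it is generated by the reflections in the planes $x_i=\pm x_j$, and consists of the matrices $L$ in the statement. The stabilizer of $p_0$ in $W'$ is generated by this group and the reflections in the faces of $C_0$. The number of minus signs of $L$ and the coordinate sum of $c$ are both homomorphisms modulo $2$, and both agree with $\varepsilon$ on these generators. Hence every element of $A$ has the stated form.

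Conversely, $A$ contains the product $(x,y,z)\mapsto(1-x,1-y,z)$ of two face reflections. So it contains the translation by $(1,1,0)$, whose conjugates generate all the translations in the statement.
\end{proof}

By Lemma \ref{lem:even}, each boundary component of an even manifold has the form $\R^3/\Lambda$, where $\Lambda\subset A$ is torsion-free. This gives \emph{coordinates} on the component, well defined up to $A$, in which its cubes are the unit cubes centred on $\Z^3$. By Lemma \ref{lem:A}, we are free to permute the three axes.

\subsection{Closing up}\label{subsec:closing}

We call an involution $\tau$ of $\bd X$ \emph{admissible} if it has no fixed points and is given in coordinates by elements of $A$. It may preserve some components of $\bd X$ and exchange others.

\begin{proposition}\label{prop:closing}
Let $X$ be an even manifold, and let $\tau$ be an admissible involution of $\bd X$. Suppose that the space $M$ obtained from $X$ by identifying each $y\in\bd X$ with $\tau(y)$ is connected. Then $M$ is homeomorphic to a closed convex projective manifold $\Omega/\Gamma$, where $\Gamma$ has finite index in $\widehat W$. Moreover, $\chi(M)=\chi(X)$.
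\end{proposition}

\begin{proof}
By Lemma \ref{lem:even}, $X$ is tiled by a finite set $\mathcal C$ of copies of $\bar\Delta$. The group $W$ acts on $\mathcal C$ on the right, with $cs_i$ the neighbour of $c$ across its $i$th facet. The stabilizers are torsion-free, so every finite subgroup of $W$ acts freely on $\mathcal C$.

Each $c\in\mathcal C$ has one horospherical tetrahedron, which we number as facet $5$. The involution $\tau$ commutes with the folding map $\bd X\to\R^3/A$. So it permutes these tetrahedra, and defines an involution $s_5$ of $\mathcal C$ that commutes with $s_0,\ldots,s_3$. By Lemma \ref{lem:prism}, we obtain an action of $\widehat W$ on $\mathcal C$, and
$$M=(\mathcal C\times\bar\Delta)/\sim,\qquad (c,x)\sim(cs_i,x)\ \text{ for $x$ in facet $i$},\quad 0\leq i\leq 5.$$
The action is transitive since $M$ is connected. Let $\Gamma$ be the stabilizer of an element of $\mathcal C$. By Theorem \ref{thm:vinberg}, $\Omega/\Gamma$ has the same description as $M$, with $Q$ in place of $\bar\Delta$. A homeomorphism $\bar\Delta\to Q$ respecting the numbered facets therefore gives a homeomorphism $M\to\Omega/\Gamma$.

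To see that $\Gamma$ acts freely on $\Omega$, we must check that the stabilizer of each $x\in Q$ acts freely on $\mathcal C$. This stabilizer is a finite subgroup $W_x$ of $W$, or is $W_x\times\langle s_5\rangle$ if $x$ lies in facet $5$. We know that $W_x$ acts freely. If $cws_5=c$ with $w\in W_x$, then $\tau$ fixes the point $(c,x)=(cw,x)$ of $\bd X$, which is impossible.

Finally, $\chi(M)=\chi(X)-\frac12\chi(\bd X)=\chi(X)$.
\end{proof}

\section{A manifold with Euler characteristic one}\label{sec:one}

We now construct an even manifold from $16$ copies of $\bar P$. We use the five-colouring of $P$ found in \cite{IMM}, but leave one colour out. This gives a block with totally geodesic boundary, in the manner of Kolpakov and Martelli \cite{KM}. In \S \ref{subsec:block} we glue the block to itself, in \S \ref{subsec:cusps} we find the cusp sections, and in \S \ref{subsec:proof1} we close them up.

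\subsection{The block}\label{subsec:block}

Let $V=\F_2^4$, with basis $e_1,\ldots,e_4$ indexed by the non-zero elements of $\Z/5$. Define
$$\lambda(F_{ij})=e_{i+j}\quad\text{if } i+j\neq 0,$$
and leave $F_{14}$ and $F_{23}$ uncoloured. Distinct facets that meet have different values of $i+j$, so $\lambda$ is a colouring. Let $B=X(\lambda)$. The two uncoloured facets are disjoint, and their preimages $Y_{14}$ and $Y_{23}$ form the totally geodesic boundary of $B$.

Let $\sigma\in S_5$ be multiplication by $2$, and let it act on $V$ by $\sigma e_i=e_{2i}$. Then $\lambda(\sigma F)=\sigma\lambda(F)$, so
$$\phi(x,v)=(\sigma x,\ \sigma v+e_1)$$
defines an isometry of $B$. It takes $Y_{14}$ to $Y_{23}$, because $2\cdot\{1,4\}=\{2,3\}$. Let $X_1$ be the hyperbolic manifold obtained from $B$ by identifying each $y\in Y_{14}$ with $\phi(y)$.

Call the copy $\bar P\times\{v\}$ black or white according to the parity of the number of non-zero coordinates of $v$. Both $v\mapsto v+e_i$ and $v\mapsto\sigma v+e_1$ change this parity. Hence $X_1$ is a connected even manifold, and $\chi(X_1)=1$ by Lemma \ref{lem:even}.

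\subsection{The cusp sections}\label{subsec:cusps}

\begin{lemma}\label{lem:cusps}
The boundary of $X_1$ has three components. In suitable coordinates, two of them are $\R^3/(2\Z\times4\Z\times4\Z)$. The third is $\R^3/\Lambda_0$, where $\Lambda_0$ is generated by the translations in $4\Z\times4\Z\times 0$ and a map
$$\gamma(x,y,z)=(f(x,y),\,z+1),$$
and $f$ is an isometry whose linear part is a signed permutation matrix.
\end{lemma}

\begin{proof}
Let $B_k\subset B$ be the union of the $16$ copies of $C_k$. Table \ref{tab:cusps} lists the values of $i+j$ on the three pairs of opposite faces of $C_k$. The value $0$ indicates an uncoloured face.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|c||c|c|c||c|}
\hline
$k$ & $F_{k+1,k+4},\,F_{k+2,k+3}$ & $F_{k+1,k+2},\,F_{k+3,k+4}$ & $F_{k+1,k+3},\,F_{k+2,k+4}$ & uncoloured\\
\hline
$0$ & $0,\ 0$ & $3,\ 2$ & $4,\ 1$ & $F_{14},\,F_{23}$\\
$1$ & $2,\ 2$ & $0,\ 4$ & $1,\ 3$ & $F_{23}$\\
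$2$ & $4,\ 4$ & $2,\ 1$ & $3,\ 0$ & $F_{14}$\\
$3$ & $1,\ 1$ & $4,\ 3$ & $0,\ 2$ & $F_{14}$\\
$4$ & $3,\ 3$ & $1,\ 0$ & $2,\ 4$ & $F_{23}$\\
\hline
\end{tabular}
\medskip
\caption{The colours on the cubes $C_k$}\label{tab:cusps}
\end{table}

In each row, each of the colours $1,2,3,4$ occurs in exactly one pair. So $B_k$ is a product of three connected $1$-manifolds, one for each pair. If $c$ and $d$ are distinct and non-zero, then the pair $c,c$ gives a circle of length $2$ and the pair $c,d$ gives a circle of length $4$. The pair $c,0$ gives an interval of length $2$, and the pair $0,0$ gives an interval of length $1$. Thus
$$B_0\cong\R/4\Z\times\R/4\Z\times[0,1],\qquad B_k\cong\R/2\Z\times\R/4\Z\times[0,2]\quad(k\neq0).$$

The isometry $\phi$ takes $B_k$ onto $B_{2k}$. Both ends of $B_2$ lie in $Y_{14}$, so they are glued to the ends of $B_4$ by the restriction of the isometry $\phi:B_2\to B_4$. The result is the double of $B_2$, which is $\R/2\Z\times\R/4\Z\times\R/4\Z$. The same holds for $B_3$ and $B_1$.

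Finally, $B_0$ has one end in $Y_{14}$ and one in $Y_{23}$. These are glued by an isometry preserving their tilings by unit squares, and this gives the third component.
\end{proof}

\subsection{The proof of Theorem \ref{thm:euler}}\label{subsec:proof1}

We define an involution $\tau$ of $\bd X_1$, using the coordinates of Lemma \ref{lem:cusps}. It exchanges the first two components by the identity map of $\R^3$. On the third component it is the translation by $(2,2,0)$, which lies in $A$ by Lemma \ref{lem:A}.

A signed permutation matrix fixes $(2,2)$ modulo $4\Z\times4\Z$. So this translation normalizes $\Lambda_0$, and induces an involution of $\R^3/\Lambda_0$. The involution preserves each fibre of the map $z:\R^3/\Lambda_0\to\R/\Z$, and acts on the fibre $\R^2/(4\Z\times4\Z)$ by a non-trivial translation. Hence it has no fixed points, and $\tau$ is admissible.

By Proposition \ref{prop:closing}, we obtain a closed convex projective manifold $M_1$ with $\chi(M_1)=1$. The first two components of $\bd X_1$ give a two-sided non-separating $3$-torus in $M_1$. Intersection with this torus defines a surjection $\pi_1(M_1)\to\Z$. So $M_1$ has a connected cover of each degree $n\geq1$. This cover is a closed convex projective manifold with Euler characteristic $n$, and Theorem \ref{thm:euler} is proved.

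\begin{remark}
The group $\widehat W$ has finite subgroups of types $A_4$ and $D_4$, which have orders $120$ and $192$. So the index of a torsion-free subgroup of finite index is a multiple of $960$. The manifold $M_1$ consists of $16\cdot 120/2=960$ prisms. Hence the finite indices of torsion-free subgroups of $\widehat W$ are exactly the positive multiples of $960$.
\end{remark}

\section{Orientable manifolds with prescribed Betti numbers}\label{sec:betti}

In \S \ref{subsec:piece} we describe an orientable even manifold with ten boundary tori, and in \S \ref{subsec:cohomology} we show that a first cohomology class is determined by one period on each torus. In \S \ref{subsec:gluings} we define a family of admissible involutions depending on signs, and in \S \ref{subsec:proof2} we choose the signs.

\subsection{A manifold with ten cusps}\label{subsec:piece}

Let $V=\F_2^5$, with basis $e_i$ indexed by $\Z/5$, and define
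$$\mu(F_{ij})=\sum_{l\notin\{i,j\}}e_l.$$
These ten vectors are distinct and have odd weight, so any three are independent. The four facets through a finite vertex are those containing a fixed index $i$, and their colours have sum $\sum_{l\neq i}e_l\neq0$. So these are independent too. The differences of the colours span the vectors of even weight, so the colours span $V$. Hence $\mu$ is a colouring.

Let $X_2=X(\mu)$. The parity of the weight of $v$ changes across each facet. This shows both that $X_2$ is even and that it is orientable. By Lemma \ref{lem:even}, $\chi(X_2)=2$. Like the cusped manifold used in \cite{RSS}, it covers $\bar\Delta$ with degree $1920$.

\begin{lemma}\label{lem:tori}
The boundary of $X_2$ consists of ten copies of $\R^3/\Lambda$, where
$$\Lambda=\{2c : c\in\Z^3,\ c_1+c_2+c_3\text{ even}\}.$$
\end{lemma}

\begin{proof}
The colours of the faces of $C_k$ span the hyperplane $V_k=\{v:\sum_{l\neq k}v_l=0\}$. So two boundary components lie over $C_k$, each made of $16$ cubes. Each is the quotient of $\R^3$ by the kernel of the homomorphism from the reflection group of $C_k$ onto $V_k$ given by $\mu$. For all three pairs of opposite faces, the sum of the two colours is $\sum_{l\neq k}e_l$. So the translations by $2$ along the three axes have the same image in $V_k$, and the kernel contains $\Lambda$. Since $\Lambda$ has covolume $16$, it is the whole kernel.
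\end{proof}

Note that $\Lambda$ is normalized by all the symmetries of the cubical tiling, and in particular by $A$.

\subsection{The first cohomology}\label{subsec:cohomology}

Let $I_k\subset C_k$ be the segment joining the centres of the opposite faces that lie in $F_{k+1,k-1}$ and $F_{k+2,k-2}$. Orient $X_2$. On each boundary torus $T$ over $C_k$, choose coordinates $(x,y,z)$ in which the $x$-axis is parallel to the lifts of $I_k$. After exchanging $y$ and $z$ if necessary, we may assume that the coordinates give the boundary orientation. For $h\in H^1(X_2)$, write
$$h|_T=\xi_T(h)\,dx+\eta_T(h)\,dy+\zeta_T(h)\,dz.$$

\begin{proposition}\label{prop:basis}
The ten functionals $\xi_T$ form a basis for the dual of $H^1(X_2)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:characters}. Since $\bar P$ is contractible, the eigenspace of $H^1(X_2)$ for $\omega=0$ vanishes, and the eigenspace for $\omega\neq0$ is the reduced cohomology $\tilde H^0(F_\omega)$.

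Write $\omega(v)=\sum_{l\in S}v_l$, where $S\subset\Z/5$ is non-empty. Then $F_{ij}$ lies in $F_\omega$ exactly when $S\setminus\{i,j\}$ has an odd number of elements. Regard these pairs $\{i,j\}$ as the edges of a graph, omitting isolated vertices. The components of this graph correspond to those of $F_\omega$, and the graph is as follows:
$$
\begin{array}{|c||c|c|c|c|c|}
\hline
|S| & 1 & 2 & 3 & 4 & 5\\
\hline
\text{graph} & K_4 & K_{2,3} & K_3\sqcup K_2 & K_{1,4} & K_5\\
\hline
\end{array}
$$
So the ten sets $S$ with three elements each contribute one dimension, and the others contribute nothing. Thus $\dim H^1(X_2)=10$.

Let $S$ be the complement of $\{i,j\}$, and define $k$ by $2k=i+j$. Then $\{i,j\}$ is one of the pairs $\{k+1,k-1\}$ and $\{k+2,k-2\}$, and the other pair is contained in $S$. So the endpoints of $I_k$ lie in different components of $F_\omega$, and
$$H^1(\bar P,F_\omega)\to H^1(I_k,I_k\cap F_\omega)$$
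is an isomorphism. It follows that restriction to the preimage of $I_0\cup\cdots\cup I_4$ is injective on each eigenspace of $H^1(X_2)$. Since restriction commutes with the action of $V$, it is injective on all of $H^1(X_2)$.

This preimage is a union of circles parallel to the $x$-axes of the boundary tori. So a class on which every $\xi_T$ vanishes is zero, and the proposition follows.
\end{proof}

\subsection{A family of gluings}\label{subsec:gluings}

Fix $k\geq1$ and $0\leq g\leq4k+1$. Let $X$ be the disjoint union of $k$ copies of $X_2$, so that $\bd X$ consists of $10k$ tori. Put $m=k-1+g$; then $k-1\leq m\leq5k$. Choose $m$ disjoint pairs of tori, of which $k-1$ join the copies of $X_2$ in a chain. Write $T^*$ for the partner of $T$, and put $T^*=T$ if $T$ is unpaired.

Choose a sign $a_T=\pm1$ for each of the $10k$ tori. We define $\tau:T\to T^*$ in the coordinates of \S \ref{subsec:cohomology} by
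\begin{equation}\label{eqn:tau}
\tau(x,y,z)=
\begin{cases}
(a_{T^*}\,y,\ a_T\,x,\ a_Ta_{T^*}\,z) & \text{if } T^*\neq T,\\
(a_T\,y+1,\ a_T\,x+a_T,\ z) & \text{if } T^*=T.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:admissible}
For every choice of signs, $\tau$ is an admissible involution of $\bd X$ that reverses orientation.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:A}, both maps in (\ref{eqn:tau}) lie in $A$. So they normalize $\Lambda$, and $\tau$ is well defined. Both have determinant $-1$. If $T^*\neq T$, then the maps $T\to T^*$ and $T^*\to T$ are inverse to each other.

Suppose that $T^*=T$, and write $a=a_T$. Then $\tau^2$ is the translation by $(2,2a,0)\in\Lambda$. The displacement $d=\tau(x,y,z)-(x,y,z)$ satisfies $d_3=0$ and $d_1+ad_2=2$. However, if $d\in\Lambda$ and $d_3=0$, then $d_1+ad_2$ is divisible by $4$. So $\tau$ has no fixed point on $T$.
\end{proof}

By Proposition \ref{prop:closing}, every choice of signs gives a closed convex projective manifold $M$ with $\chi(M)=2k$. It is orientable because $\tau$ reverses the boundary orientation.

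\subsection{The proof of Theorem \ref{thm:betti}}\label{subsec:proof2}

Suppose that the restriction of $h\in H^1(X)$ to $\bd X$ is invariant under $\tau$. Comparing the coefficients of $dx$, in either case of (\ref{eqn:tau}), we find that
\begin{equation}\label{eqn:system}
\xi_T(h)-a_T\,\eta_{T^*}(h)=0\quad\text{for every } T.
\end{equation}
By Proposition \ref{prop:basis}, the $\xi_T$ are coordinates on $H^1(X)$. So (\ref{eqn:system}) is a system of $10k$ linear equations in $10k$ unknowns. The sign $a_T$ occurs only in the equation indexed by $T$. Hence the determinant of the system is a polynomial of degree at most one in each $a_T$, and its constant term is $1$. Its average over all choices of signs is therefore $1$. We choose signs for which the determinant is non-zero. Then $0$ is the only class in $H^1(X)$ whose restriction to $\bd X$ is $\tau$-invariant.

Let $\Sigma=\bd X/\tau$. The manifold $M$ is the union of a copy of $X$ and an interval bundle over $\Sigma$, meeting along $\bd X$. Consider the Mayer--Vietoris sequence
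\begin{align*}
0\to H^0(M)&\to H^0(X)\oplus H^0(\Sigma)\to H^0(\bd X)\\
&\to H^1(M)\to H^1(X)\oplus H^1(\Sigma)\to H^1(\bd X).
\end{align*}
Since $\bd X\to\Sigma$ is a double cover, $H^1(\Sigma)$ maps isomorphically onto the $\tau$-invariant part of $H^1(\bd X)$. So the last map in the sequence is injective, by our choice of signs. The spaces $M$, $X$, $\Sigma$ and $\bd X$ have $1$, $k$, $10k-m$ and $10k$ components. Therefore
$$b_1(M)=1-k-(10k-m)+10k=g.$$

By Poincar\'e duality, $b_3(M)=g$ and $b_2(M)=2k-2+2g$. When $k=1$ and $g=0$, the manifold $M$ is a rational homology $4$-sphere. This proves Theorem \ref{thm:betti}.

\begin{proof}[Proof of Corollary \ref{cor:ring}]
Let $N$ be a closed simply connected $4$-manifold. A closed convex projective $4$-manifold with the same rational cohomology ring is orientable, so it has signature zero \cite[\S 2]{RSS}. The ring determines the signature up to sign, so $N$ has signature zero.

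Conversely, suppose that $N$ has signature zero. Then $b_2(N)=2k-2$ for some $k\geq1$. Let $M$ be given by Theorem \ref{thm:betti} with this $k$ and with $g=0$. The intersection forms of $M$ and $N$ are unimodular, with rank $2k-2$ and signature zero. By the classification of indefinite unimodular forms, both are equivalent over $\mathbb Q$ to the sum of $k-1$ copies of $\langle1\rangle\oplus\langle-1\rangle$. Neither manifold has rational cohomology in odd degrees, so their rational cohomology rings are isomorphic.
\end{proof}

\end{document}
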